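\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}

\title[Finite-energy limit solutions]{Finite-energy limit solutions for noncommutative control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

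\begin{abstract}
We determine all limits of trajectories of a control system
$$\dot x=f(t,x,u,v)+\sum_{\alpha=1}^m g_\alpha(u,x)\dot u_\alpha$$
along sequences of inputs $u$ that are bounded in $H^{1/2}$. The limit input may be discontinuous and have infinite $p$-variation for every $p$. The $g_\alpha$ are arbitrary smooth, complete fields satisfying a rank condition. We construct a canonical homogeneous quotient $Q$ of the state space, with a norm generated by Lie brackets, such that: i) a measurable path is a limit if and only if its projection on $Q$, read in a frame determined by the input, has bounded variation; ii) the least energy of an approximating sequence is the energy of the input plus the total variation of the defect in the projected equation.

For a generic system on a compact manifold $Q$ is a point, so that every measurable path is a limit along strongly convergent inputs. We also obtain an existence theorem for optimal control problems with no assumption of commutativity or of bounded variation.
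\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limit solutions and energy}

Consider, on a manifold $M$, the Cauchy problem
\begin{equation}\label{sys}
\dot x=f(t,x,u,v)+\sum_{\alpha=1}^m g_\alpha(u,x)\dot u_\alpha,\qquad x(0)=\bar x,\qquad t\in[0,1].
\end{equation}
Here $v$ is a bounded measurable control, and one wishes to allow inputs $u$ that are not absolutely continuous. Aronna and Rampazzo \cite{AR} proposed to call \emph{limit solution} any path that can be approximated, together with its input, by classical trajectories. They describe these paths in two situations.
\begin{itemize}
\item[(i)] If the fields $g_\alpha$ commute, an integrable input determines a single limit solution.
\item[(ii)] If the approximating inputs have equibounded variation, the limit solutions are the graph completion solutions of \cite{BR88}.
\end{itemize}
The first direction they leave open \cite[\S 6.1]{AR} is that of noncommuting fields together with inputs of unbounded variation.

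In this case some bound on the approximating inputs is indispensable. Indeed, under a rank condition, oscillating inputs can follow an arbitrary path \cite{HH,Liu}. We use the \emph{energy}
\begin{equation}\label{energy}
E(u):=\frac1{4\pi}\iint_{\R^2}\frac{|u(t)-u(s)|^2}{|t-s|^2}\,ds\,dt=\frac12\iint_{\rho>0}|\nabla\bu(t,\rho)|^2\,dt\,d\rho ,
\end{equation}
where $\bu$ is the Poisson extension of $u$ to the upper half-plane. Up to a factor, $E$ is the square of the $H^{1/2}$ seminorm. Among the spaces $H^s$, this is the only one for which the type of answer depends on the system (Remark \ref{rem:exp}). Where the variation measures the length of a curve, the energy controls the area of a disc that spans it \cite{Do}.

Let $U\subset\R^m$ be the set of input values. Let $\cD$ be the set of smooth maps $\R\to U$ with support in $]0,1[$. Let $\cE$ be the set of measurable maps $\R\to U$ that vanish outside $[0,1]$ and have finite energy. A typical element of $\cE$ oscillates like $\sin\log|\log|t-t_0||$ near a point $t_0$, so it need not have one-sided limits or finite $p$-variation for any $p$.

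\begin{definition}\label{def:main}
Fix $\bar x$ and $v$. For $u\in\cE$ and a measurable path $x:[0,1]\to M$, set
$$\overline E(u,x):=\inf\ \liminf_{k\to\infty}E(u_k).$$
The infimum is over all sequences $(u_k)\subset\cD$ whose classical solutions $x_k$ satisfy $(u_k,x_k)\to(u,x)$ in measure.
\begin{enumerate}
\item $x$ is a \emph{finite-energy limit solution} if $\overline E(u,x)<\infty$.
\item $x$ is a \emph{strong limit solution} if $\overline E(u,x)=E(u)$. Equivalently, one can choose the sequence so that $E(u_k-u)\to0$.
\end{enumerate}
\end{definition}

We prove the following facts for every smooth system that satisfies the hypotheses of \S\ref{ssec:hyp}.
\begin{itemize}
\item[a)] \emph{(Structure)} Identify two states when loops of arbitrarily small energy steer one to the other. The quotient $Q$ is a smooth homogeneous manifold. The least steering energy is an explicit Finsler distance on $Q$ (Theorem \ref{thm:factor}).
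\item[b)] \emph{(Representation)} Finite-energy limit solutions are the paths whose projection on $Q$ has bounded variation in a moving frame. They are unconstrained along the fibres, and $\overline E$ is given by an exact formula (Theorem \ref{thm:main}). This is the counterpart of (ii) for inputs of unbounded variation.
\item[c)] \emph{(Generic systems)} On a compact manifold $Q$ is generically a point. Every measurable path is then a strong limit solution for every input (Corollary \ref{cor:generic}).
\item[d)] \emph{(Existence)} Optimal control problems penalized by the energy have minimizers in this class, under a convexity condition that is automatic if $f=0$ or if $Q$ is a point (Corollary \ref{cor:exist}).
\end{itemize}

Let us compare with earlier work. Motta and Sartori \cite{MS} extend (ii) to inputs whose variation is bounded away from the final time. Bressan and Rampazzo \cite{BR94} let the state move freely along the leaves generated by the brackets, by means of looping controls. Our results say which of these motions remain free when loops are charged their energy, and what the others cost. Young and rough path theories \cite{Ly}, including their versions with jumps \cite{CF}, require finite $p$-variation. Friz and Seeger \cite{FS} define the integral $\int u_1\,du_2$ in $H^{1/2}$, but solve differential equations in Besov spaces $B^s_{p,q}$ only for $s>1/p$, where inputs are continuous. We do not know of an earlier description of the limits of $H^{1/2}$-bounded sequences for nonlinear systems.

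Several ideas are borrowed. Transported curvature and the variation formula of Lemma \ref{lem:stokes} are classical in the theory of holonomy \cite{AS,KN}. The form of our formula, an energy plus the mass of a defect, is that of the relaxed energies in \cite{BBC,GMS}. The zero capacity of points in $H^{1/2}$ was used to make distances vanish in \cite{BBHM}. The smoothness of $Q$ comes from the argument in Cartan's closed subgroup theorem; see \cite{RSS} for a related result.

The paper is organized as follows. Section \ref{sec:results} begins with examples and then states the results. Section \ref{sec:loops} studies loops, which give the upper bounds and the construction of $Q$. Section \ref{sec:discs} studies discs, which give the lower bounds. The main proofs are in Section \ref{sec:proofs}. Section \ref{sec:dev} indicates what is left open.

\subsection{Some notation}

We write $g(p)e:=\sum_\alpha e_\alpha g_\alpha(p,\cdot)$ for $p\in U$ and $e\in\R^m$. The pull-back of a vector field $X$ by a diffeomorphism $h$ is $h^*X:=(Dh)^{-1}X\circ h$, and $[X,Y]:=DY\,X-DX\,Y$.

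A \emph{path in $U$} is piecewise smooth unless stated otherwise. Its \emph{transport} $\Phi_\gamma$ is the diffeomorphism of $M$ obtained by solving $\dot x=g(\gamma)\dot\gamma$ along it. Transport does not depend on the parametrization, and is undone by running along the path backwards. For $u\in\cD$, we write $\Phi_u(t)$ for the transport along $u|_{[0,t]}$ and $\Phi_u:=\Phi_u(1)$. The transport along the segment from $0$ to $p$ is $R_p$. The \emph{holonomy group} is
$$\cH:=\{\Phi_w:\ w\in\cD\}.$$
It consists of the transports along all loops based at $0$.

The \emph{curvature} is the vector field on $M$ given by
$$\Omega_p(e,e'):=(\partial_e g)(p)e'-(\partial_{e'}g)(p)e+[g(p)e,g(p)e'] .$$
If the $g_\alpha$ do not depend on $u$, it is just a Lie bracket. We let $\cK$ be the set of all fields $\Phi_\gamma^*\,\Omega_p(e,e')$, where $\gamma$ is a path from $0$ to an interior point $p$ of $U$, and $e,e'$ are orthonormal. Note that $-\cK=\cK$, and that $h^*\cK=\cK$ for $h\in\cH$.

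The variation $\Var$ of a measurable path is the least variation of its representatives. It is lower semicontinuous under convergence in measure. So is $\overline E$, by a diagonal argument.

\subsection{Structural hypotheses}\label{ssec:hyp}

\begin{itemize}
\item[(i)] $M$ is a connected smooth manifold of dimension $n\ge1$. The set $U\subset\R^m$, $m\geq2$, is compact and convex, and $0$ is an interior point. The control $v$ takes values in a compact set $V\subset\R^l$.
\item[(ii)] The $g_\alpha$ are smooth on $U\times M$. Solutions of $\dot x=g(\gamma)\dot\gamma$ are global for every absolutely continuous $\gamma$ with values in $U$.
\item[(iii)] $f$ is measurable in $t$ and continuous in $(x,u,v)$. It is bounded and locally Lipschitz in $x$, uniformly in $(t,u,v)$. It vanishes for $x$ outside a compact set.
\end{itemize}

\noindent{\bf Hypothesis (RC):} for each $y\in M$, the vectors $K(y)$, $K\in\cK$, span $T_yM$.

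\smallskip
We assume all of these throughout. Hypothesis (RC) holds when the fields $\partial_{u_\alpha}+g_\alpha$ satisfy Chow's bracket condition on $U\times M$. Indeed, their iterated brackets at $u=0$ are derivatives of curves in $\cK$. The restrictions in (iii) and (RC) are discussed in Section \ref{sec:dev}.

Shrinking the support and mollifying, one sees that each $u\in\cE$ is the limit in measure of a sequence $(u_k)\subset\cD$ with $E(u_k-u)\to0$.

\section{Finite-energy limit solutions}\label{sec:results}

\subsection{An example}

\begin{example}\label{ex}
Take $m=2$, $f=0$ and the limit input $u=0$. Extend $x$ by $\bar x$ for $t<0$. In each of the following systems every measurable path is a limit of trajectories, but the cost is very different.
\begin{itemize}
\item[(a)] $M=\R$ and $\dot x=\frac12(u_1\dot u_2-u_2\dot u_1)$. Then $\overline E(0,x)=\Var x$.
\item[(b)] $M=S^2$ and $\dot x=(\dot u_1,\dot u_2,0)\times x$. Then $\overline E(0,x)$ is the variation of $x$ for the spherical distance.
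\item[(c)] $M=S^1$ and $\dot x=\cos x\ \dot u_1+\sin x\ \dot u_2$. Then $\overline E(0,x)=0$ for every measurable $x$.
\end{itemize}
We verify these statements in \S\ref{ssec:rep}. In (c) a tiny loop can be amplified without bound by first travelling along a long path and afterwards retracing it. Such a detour costs almost no energy. In (a) and (b) the transports are isometries, and there is no amplification.
\end{example}

\subsection{The maximal isometric factor}

\begin{definition}
An \emph{isometric factor} is a surjective submersion $\pi:M\to Q$ onto a Riemannian manifold, possibly a point, such that each $h\in\cH$ induces an isometry of $Q$ and
$$\sup\{|D\pi(y)K(y)|:\ K\in\cK,\ y\in M\}<\infty .$$
\end{definition}

The bound is automatic if $Q$ is compact, since every element of $\cK$ has the form $h^*R_p^*\Omega_p(e,e')$ with $h\in\cH$.

We shall see in Section \ref{sec:loops} that $\cH$ is transitive and that each $K\in\cK$ is the velocity of a curve in $\cH$. Hence $K$ projects to $Q$. We give $T_qQ$ the norm $\|\cdot\|$ whose unit ball is
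$$\overline{\operatorname{conv}}\,\{D\pi(y)K(y):\ K\in\cK\},\qquad \pi(y)=q ,$$
and let $d$ be the associated length distance. Both are invariant under $\cH$. Let $G$ be the group of isometries of $Q$ that preserve this norm. It is a closed subgroup of the isometry group, hence a Lie group \cite[Ch.~VI]{KN}, and it is transitive on $Q$. In particular $Q$ is complete.

Consider the least energy needed to steer one state to another by a loop:
$$\delta(y,y'):=\inf\{E(w):\ w\in\cD,\ \Phi_w(y)=y'\}.$$

\begin{theorem}\label{thm:factor}
The function $\delta$ is a finite pseudodistance. The quotient $Q:=M/\{\delta=0\}$ is a smooth manifold, and for a suitable Riemannian metric the projection $\pi:M\to Q$ is an isometric factor. Moreover,
$$\delta(y,y')=d(\pi(y),\pi(y'))\qquad\text{for all }y,y'\in M,$$
and every isometric factor of the system factors through $\pi$.
\end{theorem}

\subsection{Representation of limit solutions}\label{ssec:rep}

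Let $Q$ be as in Theorem \ref{thm:factor}, and set $\Pi(p,x):=\pi(R_p^{-1}x)$. For $u\in\cD$ the map $R_{u(t)}^{-1}\Phi_u(t)$ belongs to $\cH$. It therefore induces an element $\Gamma_u(t)$ of $G$.

\begin{proposition}\label{prop:frame}
The map $u\mapsto\Gamma_u$ has a unique extension to $\cE$, with values in the measurable maps $[0,1]\to G$, such that $E(u_k-u)\to0$ implies $\Gamma_{u_k}\to\Gamma_u$ in measure.
\end{proposition}

An explicit formula is given in \eqref{Gamma}. For $u\in\cE$ and a measurable path $x$, we read the state and the drift in this frame:
\begin{align*}
\zeta(t)&:=\Gamma_u(t)^{-1}\,\Pi(u(t),x(t)),\\
b(t)&:=D\big(\Gamma_u(t)^{-1}\big)\,D_x\Pi(u(t),x(t))\,f(t,x(t),u(t),v(t))\ \in T_{\zeta(t)}Q .
\end{align*}
For $-1\le t<0$ we put $\zeta(t):=\pi(\bar x)$ and $b(t):=0$. Classical trajectories satisfy $\dot\zeta=b$. If $\zeta$ has bounded variation, with derivative $\dot\zeta$ almost everywhere, we measure the defect in this equation by
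$$\cV(\zeta,b):=\Var\zeta+\int_0^1\big(\|\dot\zeta-b\|-\|\dot\zeta\|\big)\,dt .$$
In other words, $\cV$ is $\int\|\dot\zeta-b\|\,dt$ plus the singular part of the variation of $\zeta$. A jump, including one at time $0$, costs the distance $d$ between its endpoints.

\begin{theorem}\label{thm:main}
Let $u\in\cE$. A measurable path $x$ is a finite-energy limit solution of \eqref{sys} if and only if $\zeta$ has bounded variation. In that case
\begin{equation}\label{formula}
\overline E(u,x)=E(u)+\cV(\zeta,b).
\end{equation}
In particular, $x$ is a strong limit solution if and only if $\zeta$ is absolutely continuous, $\zeta(0)=\pi(\bar x)$ and $\dot\zeta=b$.
\end{theorem}

Thus finite-energy limit solutions exist for every $u\in\cE$: take any measurable $x$ with $\zeta\equiv\pi(\bar x)$. The set of these solutions does not depend on the drift, which only affects their cost.

Let us return to Example \ref{ex}. In (a), $\cK=\{\pm\partial_x\}$. In (b), $\cK$ consists of the fields $x\mapsto e\times x$ with $|e|=1$. In both cases $M$ itself is an isometric factor, so $Q=M$, and $\|\cdot\|$ is the usual norm.

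In (c), $\cK$ contains $\partial_x$ and its pull-backs by the flow of $\cos x\,\partial_x$. These are not constant multiples of each other. If $Q$ had dimension one, they would project to Killing fields of a connected curve, and such fields are proportional. Hence $Q$ is a point.

\begin{remark}\label{rem:exp}
For $s<1/2$ and $u\in\cE$, every measurable path is a limit of trajectories with $u_k\to u$ in $H^s$. Indeed, the paths with $\Var\zeta<\infty$ are dense for convergence in measure, and energy-bounded sequences are precompact in $H^s$. For $1/2<s<1$, a bounded sequence in $H^s$ has bounded $1/s$-variation \cite{FV}. On a compact $M$ the only limit is then Young's solution \cite{Ly}.
\end{remark}

\begin{remark}
The definition in \cite{AR} also asks for convergence at a given time $\tau$, along a sequence that may depend on $\tau$. For $0<\tau<1$ this would add nothing here. By property (E2) below, one can travel to any point of $U\times M$ around time $\tau$, and return along the same path, with arbitrarily small energy.
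\end{remark}

\subsection{Generic systems and existence of minimizers}

\begin{corollary}\label{cor:generic}
Suppose that some $h\in\cH$ has a fixed point at which $Dh$ has no eigenvalue of modulus one. Then $Q$ is a point, and every measurable path is a strong limit solution for every $u\in\cE$. If $M$ is compact, such an $h$ exists for a $C^\infty$-open and dense subset of the families $(g_\alpha)$ that satisfy {\rm(RC)}.
\end{corollary}

\begin{corollary}\label{cor:exist}
Let $M$ be compact and let $L(t,x,u,v)$ be continuous. Assume that for all $(t,p,q)$ the set
$$\big\{\big(D_x\Pi(p,x)f(t,x,p,v),\lambda\big):\ \Pi(p,x)=q,\ v\in V,\ \lambda\ge L(t,x,p,v)\big\}$$
is convex. Then $\overline E(u,x)+\int_0^1L(t,x,u,v)\,dt$ attains its minimum over all $u\in\cE$ and all measurable $v$ and $x$. This minimum equals the infimum of $E(u)+\int_0^1L\,dt$ over classical trajectories with $u\in\cD$.
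\end{corollary}

\section{Loops}\label{sec:loops}

\subsection{Inserting loops}

We need two properties of the energy. Let $0<t_1<\dots<t_N<1$.

\begin{itemize}
\item[(E1)] If $u,w_1,\dots,w_N$ are smooth with compact support, then
$$E\Big(u+\sum_jw_j(\lambda(\cdot-t_j))\Big)\to E(u)+\sum_jE(w_j)\qquad\text{as }\lambda\to\infty .$$
Indeed, $E$ is a quadratic form invariant under translations and dilations of time, and the mixed terms are $O(1/\lambda)$.
\item[(E2)] Points have zero capacity: there are smooth $\phi_k:\R\to[0,1]$, equal to $1$ near each $t_j$ and supported in intervals shrinking to the $t_j$, with $E(\phi_k)\to0$. If $\psi$ is Lipschitz on $[0,1]^2$ and $\psi(\cdot,0)=0$, then \eqref{energy} gives
$$E\big(\psi(\cdot,\phi_k)\big)\le C\big(E(\phi_k)+\|\phi_k\|_{L^1}\big)\to0 .$$
\end{itemize}

For $u\in\cD$, the change of variable $x=\Phi_u(t)z$ turns \eqref{sys} into
\begin{equation}\label{F}
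\dot z=F(t,z),\qquad F(t,\cdot):=\Phi_u(t)^*f(t,\cdot,u(t),v(t)).
\end{equation}

\begin{lemma}\label{lem:insert}
Let $u,w_1,\dots,w_N\in\cD$. Let $z$ start from $\bar x$ and solve \eqref{F}, except that it jumps to $z(t_j)=\Phi_{w_j}(z(t_j-))$ at each $t_j$. Then the path $x(t):=\Phi_u(t)z(t)$ satisfies $\overline E(u,x)\le E(u)+\sum_jE(w_j)$.
\end{lemma}

\begin{proof}
Set
$$u_k(t):=u\big((1-\phi_k(t))\,t\big)+\sum_jw_j(\lambda_k(t-t_j)).$$
Take $\lambda_k$ so large that the sum is supported in $\{\phi_k=1\}$, where the first term vanishes. Then $u_k\in\cD$. By (E2) the first term converges to $u$ in energy. By (E1) we can increase $\lambda_k$ so that $E(u_k)\to E(u)+\sum_jE(w_j)$.

The input $u_k$ equals $u$ outside intervals $[\alpha,\beta]$ that shrink to the $t_j$. On such an interval it retraces $u$ back to time $0$, runs along $w_j$, and returns along $u$. The total transport is $\Phi_u(\beta)\Phi_{w_j}\Phi_u(\alpha)^{-1}$. The intermediate transports have the form $\Phi_u(s)\Phi_{w_j}(s')\Phi_u(\alpha)^{-1}$ with $s,s'\in[0,1]$. They belong to a compact family independent of $k$, so the effect of the drift during $[\alpha,\beta]$ is $O(\beta-\alpha)$. By continuous dependence for \eqref{F}, the trajectories converge to $x(t)$ for every $t\ne t_j$.
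\end{proof}

For $h\in\cH$, let $c(h):=\inf\{E(w):\ w\in\cD,\ \Phi_w=h\}$.

\begin{lemma}\label{lem:lasso}
\begin{itemize}
\item[(i)] For $h,h'\in\cH$ one has $c(h^{-1})=c(h)$, $c(hh')\le c(h)+c(h')$ and $c(h'^{-1}hh')=c(h)$.
\item[(ii)] For each $K\in\cK$ there is a curve $\Lambda_K(a)\in\cH$, defined for $a$ near $0$, with
$$\Lambda_K(0)=\id,\qquad \partial_a\Lambda_K(0)=K,\qquad c(\Lambda_K(a))\le|a| .$$
The map $(a,y)\mapsto\Lambda_K(a)y$ and its derivatives in $y$ are of class $C^1$. They are smooth for $a\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two assertions of (i) follow from time reversal and (E1).

Next, let $\gamma$ be a path from $0$ to $p$, smoothly parametrized on $[0,1]$. Let $w$ be smooth with compact support and such that $p+w$ has values in $U$. For $\lambda_k$ large, the inputs $\gamma(\phi_k)+w(\lambda_k(\cdot-t_1))$, with $N=1$, have transport $\Phi_\gamma^{-1}\Phi_{p+w}\Phi_\gamma$. By (E1) and (E2),
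\begin{equation}\label{whisker}
c\big(\Phi_\gamma^{-1}\Phi_{p+w}\Phi_\gamma\big)\le E(w).
\end{equation}
Taking $p=0$ completes the proof of (i).

Let $K=\Phi_\gamma^*\Omega_p(e,e')$. Identify the plane spanned by $e,e'$ with $\mathbb C$. For small $a=\pi r^2\geq 0$, consider the circle $\sigma_r(\vartheta):=p+r(1+e^{i\vartheta})$, $|\vartheta|\le\pi$. Put
$$\Lambda_K(a):=\Phi_\gamma^{-1}\Phi_{\sigma_r}\Phi_\gamma,\qquad \Lambda_K(-a):=\Lambda_K(a)^{-1}.$$
The transport $\Phi_{\sigma_r}$ is smooth in $r$ and equals $\id+\pi r^2\Omega_p(e,e')+O(r^3)$. This gives the regularity and the derivative at $0$.

With $\vartheta(t)=2\arctan t$, the curve $\sigma_r-p$ is $2r/(1-it)$. This is the trace of a conformal map from the half-plane onto a disc of area $a$, so its energy is $a$. Modify $\vartheta$ for $|t|\ge T$, with a cutoff at scale $T$, so that it equals $\pm\pi$ for $\pm t\ge2T$. The change in the curve tends to $0$ in $H^1(\R)$ as $T\to\infty$. Now \eqref{whisker} gives $c(\Lambda_K(a))\le a$.
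\end{proof}

\subsection{Construction of the quotient}\label{ssec:Q}

We prove here all of Theorem \ref{thm:factor}, except the inequality $d\circ\pi\le\delta$ and the maximality of $Q$. Since $\delta(y,y')=\inf\{c(h):\ hy=y'\}$, Lemma \ref{lem:lasso}(i) shows that $\delta$ is an $\cH$-invariant pseudodistance, possibly infinite.

\smallskip
\emph{Step 1: local sections.} Fix $y_0\in M$ and a chart around it. By (RC), choose $K_1,\dots,K_n\in\cK$ whose values at $y_0$ form a basis. Put
$$\Psi(a):=\Lambda_{K_n}(a_n)\cdots\Lambda_{K_1}(a_1),\qquad a\in\R^n\text{ small}.$$
By the inverse function theorem, any two points $y,y'$ near $y_0$ satisfy $y'=\Psi(a)y$ for some $a$ with $|a|\le C|y-y'|$. Hence
\begin{equation}\label{lip}
\delta(y,y')\le C|y-y'|\qquad\text{near }y_0 .
\end{equation}
The orbits of $\cH$ are open and $M$ is connected. So $\cH$ is transitive, and $\delta$ is finite and continuous.

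Take a small $a^*$ with no zero component and set $\Theta(a):=\Psi(a^*+a)\Psi(a^*)^{-1}$. Near $a=0$ this is a smooth family in $\cH$, with $\Theta(0)=\id$, and $a\mapsto\Theta(a)y_0$ is a local diffeomorphism. Consequently every $\cH$-invariant distribution or metric on $M$ is smooth, because near $y_0$ it is the image under $D\Theta(a)(y_0)$ of its value at $y_0$.

\smallskip
\emph{Step 2: the infinitesimal cost.} For $\xi\in T_yM$, set
$$\nu(\xi):=\limsup_{s\downarrow0}\frac{\delta(y,\sigma(s))}{s},$$
where $\sigma$ is a curve with $\sigma(0)=y$ and $\dot\sigma(0)=\xi$. By \eqref{lip}, $\nu$ is finite and does not depend on $\sigma$. It is positively homogeneous and $\cH$-invariant. Invariance of $\delta$ gives
$$\delta(y,h^{-1}y)=\delta(y,hy),\qquad \delta(y,hh'y)\le\delta(y,hy)+\delta(y,h'y).$$
Taking $h=\Psi(sa)$ and $h'=\Psi(sa')$, we see that $\nu$ is a seminorm on each tangent space. By Lemma \ref{lem:lasso}(ii),
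\begin{equation}\label{nuK}
\nu(K(y))\le1\qquad\text{for all }K\in\cK .
\end{equation}
For a $C^1$ curve $\sigma$, the function $s\mapsto\delta(\sigma(0),\sigma(s))$ is Lipschitz, and its upper right derivative is at most $\nu(\dot\sigma)$. Thus
\begin{equation}\label{length}
\delta(\sigma(0),\sigma(1))\le\int_0^1\nu(\dot\sigma)\,ds .
\end{equation}

The kernel $\cN$ of $\nu$ is an invariant distribution, hence a smooth one. By \eqref{length}, the flows of its sections move points by $\delta$-distance zero. The same is then true of their commutators, so $\cN$ is involutive.

\smallskip
\emph{Step 3: the classes near a point.} We claim that, in a small foliated chart of $\cN$ at $y_0$, one has $\delta(y,y')=0$ if and only if $y$ and $y'$ lie on the same plaque.

The ``if'' part follows from \eqref{length}. Suppose that the converse fails in every such chart. Then a transversal through $y_0$ contains points $y_j\ne y_j'$ that tend to $y_0$ and satisfy $\delta(y_j,y_j')=0$. Write $y_j'=h_jy_j$ with $h_j=\Psi(a^j)$ and $a^j\to0$. We may assume that $a^j/|a^j|$ converges to some $\alpha$. With $X:=\sum_i\alpha_iK_i$, we have, uniformly near $y_0$,
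$$h_j(y)=y+|a^j|\,X(y)+o(|a^j|).$$
Hence $X(y_0)$ is nonzero and tangent to the transversal. By the convergence of Euler's scheme,
$$h_j^{\lfloor s/|a^j|\rfloor}\,y_j\to e^{sX}y_0\qquad\text{for small }s>0 .$$
Invariance gives $\delta(h_j^iy_j,h_j^{i+1}y_j)=0$ for every $i$. It follows that $\delta(y_0,e^{sX}y_0)=0$. So $X(y_0)\in\cN$, which is a contradiction.

\smallskip
\emph{Step 4: the manifold $Q$.} The set $\Delta:=\{\delta=0\}$ is closed in $M\times M$. Let $(y_0,y_1)\in\Delta$. The formula $\tau(\Theta(a)y_0):=\Theta(a)y_1$ defines a smooth map near $y_0$, and $\delta(y,\tau(y))=0$ by invariance. Let $\kappa$ be the transverse coordinate of a foliated chart at $y_1$. By Step 3, near $(y_0,y_1)$ the set $\Delta$ is given by the equation $\kappa(y')=\kappa(\tau(y))$.

So $\Delta$ is a closed submanifold, and its first projection is a submersion. By Godement's criterion \cite[Part II, Ch.~III, \S12]{Se}, these two properties imply that $Q=M/\Delta$ is a Hausdorff manifold and that $\pi$ is a submersion. Step 3 gives $\ker D\pi=\cN$.

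The group $\cH$ acts on $Q$ by diffeomorphisms, and each $K=\partial_a\Lambda_K(0)$ projects to $Q$. The seminorm $\nu$ descends to a norm on $TQ$. By \eqref{nuK} and (RC), the closed convex hull of the projections of $\cK$ at a point is a bounded, symmetric neighbourhood of $0$. It is therefore the unit ball of an invariant norm $\|\cdot\|\ge\nu$.

The ellipsoids of least volume containing these balls define an invariant Riemannian metric on $Q$. As in Step 1, this metric is smooth and the norm is continuous. Thus $\pi$ is an isometric factor. Finally, \eqref{length} also holds for curves in $Q$, since they can be lifted locally. This gives
\begin{equation}\label{upper}
\delta(y,y')\le d(\pi(y),\pi(y')).
\end{equation}

\section{Discs}\label{sec:discs}

\subsection{The frame of a finite-energy input}

From now on we use $R_u^{-1}x$ as the state variable. The new system has the form \eqref{sys}, satisfies the same hypotheses, and has the same $\cH$, $\cK$ and $\delta$. It also has $R_p=\id$ for all $p$. Hence $\Pi(p,x)=\pi(x)$, and the transport along \emph{every} path in $U$ belongs to $\cH$.

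In this section $\pi:M\to Q$ is an arbitrary isometric factor. We identify the Lie algebra $\fg$ of $G$ with a finite-dimensional space of vector fields on $Q$. Integrable curves in $\fg$ generate flows in $G$. These flows converge uniformly if the curves converge in $L^1$, or weakly-$*$ in $L^\infty$.

Since transports induce elements of $G$, the fields $g(p)e$ and $\Omega_p(e,e')$ project to elements of $\fg$. We denote the projections by the same symbols. Along a classical trajectory, $q=\pi(x)$ satisfies
\begin{equation}\label{proj}
\dot q=g(u)\dot u\,(q)+D\pi(x)f(t,x,u,v).
\end{equation}
For $A\in\fg$ we write $\|A\|_\infty:=\sup_q\|A(q)\|$. This is a norm on the subspace where it is finite.

Let $u\in\cE$ and $I:=[-1,2]$. For $\rho>0$, the Poisson extension $\bu(t,\rho)$ lies in the interior of $U$. For $t\in I$ and $0<\rho\le1$, let $P_{t,\rho}\in G$ be the transport along the image under $\bu$ of the broken line
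$$(-1,0)\to(-1,1)\to(t,1)\to(t,\rho).$$
For almost every $t$, the function $\bu(t,\cdot)$ belongs to $W^{1,2}(0,1)$. So $P_t:=P_{t,0}$ is defined as well. Put
$$\omega_{t,\rho}(e,e'):=P_{t,\rho}^*\,\Omega_{\bu(t,\rho)}(e,e').$$
If $e,e'$ are orthonormal, this is the projection of an element of $\cK$. By the definition of the norm,
\begin{equation}\label{omega}
\|\omega_{t,\rho}(e,e')\|_\infty\le|e\wedge e'|\le|e|\,|e'|\le\tfrac12\big(|e|^2+|e'|^2\big)
\end{equation}
for all $e,e'$. Therefore
\begin{equation}\label{A}
A_u(t):=\int_0^1\omega_{t,\rho}(\partial_t\bu,\partial_\rho\bu)\,d\rho\qquad\text{satisfies}\qquad\int_I\|A_u(t)\|_\infty\,dt\le E(u).
\end{equation}
Let $Y_u(t)\in G$ be the flow of $A_u$ with $Y_u(-1)=\id$, and define
\begin{equation}\label{Gamma}
\Gamma_u(t):=P_t\,Y_u(t).
\end{equation}

\begin{lemma}\label{lem:stokes}
Let $u\in\cD$, let $q:I\to Q$ be absolutely continuous, and set $\eta(t):=P_t^{-1}q(t)$. Then
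$$\dot\eta=A_u(t)(\eta)+(DP_t)^{-1}\big(\dot q-g(u)\dot u\,(q)\big).$$
In particular, $\Gamma_u(t)$ is the isometry induced by $\Phi_u(t)$.
\end{lemma}

\begin{proof}
Set $X(t,\rho):=P_{t,\rho}\,\eta(t)$, so that $\partial_\rho X=g(\bu)\partial_\rho\bu\,(X)$. Let
$$\theta:=\partial_tX-g(\bu)\partial_t\bu\,(X).$$
Differentiate $\theta$ in $\rho$, in a chart. The terms containing $\partial_t\partial_\rho\bu$ cancel, and we get
\begin{equation}\label{var}
\partial_\rho\theta=D\big(g(\bu)\partial_\rho\bu\big)(X)\,\theta+\Omega_{\bu}(\partial_t\bu,\partial_\rho\bu)(X).
\end{equation}
The homogeneous part of \eqref{var} is the equation solved by $DP_{t,\rho}$. Hence
$$\partial_\rho\big[(DP_{t,\rho})^{-1}\theta\big]=\omega_{t,\rho}(\partial_t\bu,\partial_\rho\bu)(\eta).$$
At $\rho=1$ the bracket equals $\dot\eta$, because $P_{t,1}$ is transported along $\bu(\cdot,1)$. At $\rho=0$ it equals $(DP_t)^{-1}(\dot q-g(u)\dot u)$. Integration in $\rho$ gives the formula. The last assertion follows since $P_{-1}=\id$.
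\end{proof}

\subsection{Weak limits}

\begin{lemma}\label{lem:weak}
Let $u_k\in\cE$ converge to $u$ in measure, with $E(u_k)\to\ell<\infty$. Then $u\in\cE$, the corresponding maps $P^k_t$ converge to $P_t$ in measure on $I$, and
$$\limsup_{k\to\infty}\int_I\|A_{u_k}-A_u\|_\infty\,dt\le\ell-E(u).$$
\end{lemma}

\begin{proof}
Let $W_k:=\bu_k-\bu$. The $u_k$ are uniformly bounded and supported in $[0,1]$. By the Poisson formula, $W_k\to0$ in $C^1$ on the compact subsets of $\{\rho\ge0\}$ that do not meet $[0,1]\times\{0\}$. It follows that $u\in\cE$, that $\nabla W_k\rightharpoonup0$ in $L^2$, and that $E(u_k-u)\to\ell-E(u)$.

For every $\varphi\in L^2(I\times[0,1])$ we also have
\begin{equation}\label{cross}
\iint_{I\times[0,1]}|\varphi|\,|\nabla W_k|\to0 .
\end{equation}
To see this, use uniform convergence for $\rho\ge\varepsilon$ and the Cauchy--Schwarz inequality for $\rho<\varepsilon$.

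Take $\varphi=1$. Along a subsequence of any subsequence, the paths that define $P^k_t$ converge in $W^{1,1}$ for almost every $t$. So $P^k_t\to P_t$ in measure. Moreover, $\omega^k_{t,\rho}\to\omega_{t,\rho}$ for each $t$ and each $\rho>0$.

The integrand of $A_{u_k}-A_u$ is
\begin{multline*}
\omega^k(\partial_tW_k,\partial_\rho W_k)+\omega^k(\partial_tW_k,\partial_\rho\bu)+\omega^k(\partial_t\bu,\partial_\rho W_k)\\
+(\omega^k-\omega)(\partial_t\bu,\partial_\rho\bu).
\end{multline*}
By \eqref{omega}, the first term contributes at most $E(u_k-u)$. The next two tend to $0$ in $L^1$, by \eqref{cross} with $\varphi=|\nabla\bu|$. The last one tends to $0$ in $L^1$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frame}]
By Lemma \ref{lem:stokes}, formula \eqref{Gamma} extends the definition given for $u\in\cD$. If $E(u_k-u)\to0$, then $u_k\to u$ in $L^2$, since the supports lie in $[0,1]$. Lemma \ref{lem:weak} gives $A_{u_k}\to A_u$ in $L^1$. So $Y_{u_k}\to Y_u$ uniformly, and $\Gamma_{u_k}\to\Gamma_u$ in measure on $I$. Uniqueness follows from the density of $\cD$.
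\end{proof}

The same density shows that $\Gamma_u(t)=\id$ for almost every $t<0$.

\begin{proof}[End of the proof of Theorem \ref{thm:factor}]
Let $w\in\cD$ and $u_k(t):=w(kt)$. Then $E(u_k)=E(w)$, and $\Gamma_{u_k}(2)=P^k_2\,Y_{u_k}(2)$ is the isometry induced by $\Phi_w$. The broken line that defines $P_2^k$ stays away from $[0,1]\times\{0\}$, so $P^k_2\to\id$. By \eqref{A}, $d(q,Y_{u_k}(2)q)\le E(w)$ for every $q$. Hence $d(\pi(y),\pi(\Phi_wy))\le E(w)$, and
$$d(\pi(y),\pi(y'))\le\delta(y,y').$$
This holds for every isometric factor. So every isometric factor is constant on the classes $\{\delta=0\}$, and factors through the quotient of \S\ref{ssec:Q}. For that quotient, \eqref{upper} gives equality.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and of its corollaries}\label{sec:proofs}

Now $Q$ is the maximal factor. By hypothesis (iii), $\|D\pi\,f\|$ is bounded. So $\|b\|$ is bounded by a constant that depends only on the system.

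\subsection{Removing the drift}

Since $G$ is transitive, evaluation at $q$ maps $\fg$ onto $T_qQ$. Choose linear right inverses $\beta_q:T_qQ\to\fg$ that depend continuously on $q$. For a bounded measurable pair $(\zeta,b)$, put $B(t):=\beta_{\zeta(t)}b(t)$. Let $S(t)\in G$ be the flow of $B$ with $S(-1)=\id$.

\begin{lemma}\label{lem:S}
The path $\xi:=S^{-1}\zeta$ has bounded variation if and only if $\zeta$ does. In that case $\Var\xi=\cV(\zeta,b)$.
\end{lemma}

\begin{proof}
$S$ is a Lipschitz curve of isometries and $\zeta$ is bounded. Therefore
$$\big|d(\xi(s),\xi(t))-d(\zeta(s),\zeta(t))\big|\le C|t-s| .$$
This proves the first assertion. It also shows that the variation measures of $\xi$ and $\zeta$ have the same singular part. The density of the absolutely continuous part of a variation measure is the norm of the derivative (see \cite{Am}). Finally, $\dot\zeta=B(\zeta)+DS\,\dot\xi$ and $B(\zeta)=b$, so $\|\dot\xi\|=\|\dot\zeta-b\|$.
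\end{proof}

\subsection{Proof of the ``only if'' part and of the lower bound}\label{ssec:lower}

Let $u_k\in\cD$, with $(u_k,x_k)\to(u,x)$ in measure and $E(u_k)\to\ell<\infty$. For $t<0$ put $x_k:=\bar x$ and $f:=0$. On $[-1,1]$ define
$$\zeta_k:=\big(P^k_tY_u\big)^{-1}\pi(x_k),\qquad b_k:=D\big((P^k_tY_u)^{-1}\big)\,D\pi(x_k)\,f(t,x_k,u_k,v).$$
Notice that we combine $P^k_t$ with the flow $Y_u$ of the \emph{limit} input. The path $\zeta_k$ is absolutely continuous and starts at $\pi(\bar x)$. By \eqref{proj} and Lemma \ref{lem:stokes},
$$\dot\zeta_k-b_k=\big(Y_u^*(A_{u_k}-A_u)\big)(\zeta_k).$$
Lemma \ref{lem:weak} then gives
\begin{equation}\label{key}
\limsup_{k\to\infty}\int_{-1}^1\|\dot\zeta_k-b_k\|\,dt\le\ell-E(u).
\end{equation}
In particular, the $\zeta_k$ have equibounded variation and stay in a compact set.

By Lemma \ref{lem:weak} and \eqref{Gamma}, $(\zeta_k,b_k)\to(\zeta,b)$ in measure. So $\zeta$ has bounded variation, the curves $B_k:=\beta_{\zeta_k}b_k$ converge to $B$ in $L^1$, and their flows $S_k$ converge uniformly to $S$. By Lemma \ref{lem:S} and lower semicontinuity,
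\begin{equation}\label{lsc}
\cV(\zeta,b)=\Var(S^{-1}\zeta)\le\liminf_{k\to\infty}\Var(S_k^{-1}\zeta_k)\le\ell-E(u).
\end{equation}
Hence $\overline E(u,x)\ge E(u)+\cV(\zeta,b)$. \qed

\subsection{Proof of the ``if'' part and of the upper bound}

Assume that $\zeta$ has bounded variation.

\smallskip
\emph{Step 1: reduction to a smooth input.} Take $u_k\in\cD$ with $E(u_k-u)\to0$. By Proposition \ref{prop:frame}, $\Gamma_{u_k}\zeta\to\pi(x)$ in measure. Fix a complete Riemannian metric on $M$. Select measurably a point $\tilde x_k(t)$ nearest to $x(t)$ in the fibre over $\Gamma_{u_k}(t)\zeta(t)$. Since $\pi$ is open, $\tilde x_k\to x$ in measure.

The pair $(u_k,\tilde x_k)$ has the same $\zeta$ as $(u,x)$. Its drift term $\tilde b_k$ converges to $b$ in $L^1$, so $\cV(\zeta,\tilde b_k)\to\cV(\zeta,b)$. As $\overline E$ is lower semicontinuous, it is enough to treat the case $u\in\cD$.

\smallskip
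\emph{Step 2: sampling the path.} Let $u\in\cD$ and $z(t):=\Phi_u(t)^{-1}x(t)$. With $F$ as in \eqref{F}, we have $\zeta=\pi(z)$ and $b=D\pi\,F(t,z)$. Take the right-continuous representative of $\xi=S^{-1}\zeta$.

By Lusin's theorem there is a compact set $C_k\subset\,]0,1[$, of measure greater than $1-1/k$, on which $z$ is continuous and $\pi(z)=S\xi$. Divide $[0,1]$ into short intervals. Let $t_1<\dots<t_N$ be the first points of $C_k$ in those intervals that meet it. Let $z_k$ start from $\bar x$ and solve \eqref{F}, except that it is reset to $z_k(t_j):=z(t_j)$ at each $t_j$.

If the intervals are short enough, $z_k$ is within $1/k$ of $z$ on $C_k$. Thus $z_k\to z$ in measure. The paths $\zeta_k:=\pi(z_k)$ are uniformly bounded, because $\zeta$ and $\|D\pi\,F\|$ are bounded.

\smallskip
\emph{Step 3: the cost of the resets.} Between two resets, $S^{-1}\zeta_k$ moves with speed
$$r_k(t):=\big\|D\pi\,F(t,z_k)-B(t)(\zeta_k)\big\| .$$
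The functions $r_k$ are uniformly bounded. They converge in measure to $\|b-B(\zeta)\|=0$.

The path $S^{-1}\zeta_k$ starts from $\pi(\bar x)$, which is the value of $\xi$ for $t<0$, and it equals $\xi(t_j)$ at each $t_j$. Since $S(t_j)$ is an isometry, the triangle inequality gives
$$\sum_jd\big(\zeta_k(t_j-),\zeta_k(t_j)\big)\le\Var\xi+\int_0^1r_k\,dt=\cV(\zeta,b)+o(1).$$
By Theorem \ref{thm:factor}, there are $w_j\in\cD$ with $\Phi_{w_j}(z_k(t_j-))=z_k(t_j)$ and
$$\sum_jE(w_j)\le\cV(\zeta,b)+o(1).$$
Lemma \ref{lem:insert} yields $\overline E(u,\Phi_u(\cdot)z_k)\le E(u)+\cV(\zeta,b)+o(1)$. Letting $k\to\infty$, we obtain $\overline E(u,x)\le E(u)+\cV(\zeta,b)$. This proves \eqref{formula}.

Finally, $\cV(\zeta,b)=0$ if and only if $\xi$ is constant, that is, $\zeta=S\,\pi(\bar x)$. This gives the statement on strong limit solutions. \qed

\subsection{Proof of Corollary \ref{cor:generic}}

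If $hy=y$, then $Dh(y)$ induces a linear isometry of $T_yM/\cN_y$. The eigenvalues of this isometry have modulus one and are among those of $Dh(y)$. Under our assumption the quotient must therefore be zero, and $Q$ is a point. The first assertion now follows from Theorem \ref{thm:main}.

Let $M$ be compact. Both (RC) and the existence of a hyperbolic fixed point are open conditions, so it remains to prove density.

Take $y_0$ and $\Psi$ as in \S\ref{ssec:Q}. The $n$ paths used to define $K_1,\dots,K_n$ have nowhere dense union, since $m\ge2$. Choose an interior point $p_0$ of $U$ outside this union. Consider the loop that goes along the segment from $0$ to $p_0$, around a small circle through $p_0$, and back along the segment. Follow it by the loop that defines $\Psi(a)$, with $a$ chosen so that the total holonomy $h$ fixes $y_0$.

If the circle is small, so is $a$, and the second loop avoids a fixed neighbourhood of $p_0$. Hence there is a small ball $O\subset U$ that the whole loop meets in a single arc, which it traverses once. For $p$ on this arc, let $y(p)$ be the position of the trajectory that starts from $y_0$.

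Choose a smooth family of vector fields $Z(p,\cdot)$ on $M$ such that, for $p$ on the arc, $Z(p,\cdot)$ vanishes at $y(p)$ and its derivative there is the identity. Choose a one-form $\alpha$ supported in $O$ with integral $1$ along the arc. Replace $g(p)e$ by
$$g(p)e+\varepsilon\,\alpha_p(e)\,Z(p,\cdot).$$
The trajectory from $y_0$ does not change, and $Dh(y_0)$ is multiplied by $e^\varepsilon$. For all but finitely many $\varepsilon$, the new matrix has no eigenvalue of modulus one. \qed

\subsection{Proof of Corollary \ref{cor:exist}}

Let $\mu$ be the infimum over classical trajectories. By Definition \ref{def:main} and the continuity of $L$, the relaxed cost is never less than $\mu$.

Take a minimizing sequence $(u_k,v_k,x_k)$. Its energies are bounded, so we may assume that $E(u_k)\to\ell$ and that $u_k\to u$ in $L^2$. Define $\zeta_k$, $b_k$ and $B_k$ as in \S\ref{ssec:lower}, with $v_k$ in place of $v$. The proof of \eqref{key} did not use the convergence of $x_k$, nor the fact that $v$ was fixed. By Helly's theorem we may assume that $\zeta_k\to\zeta$ and $(u_k,P_t^k)\to(u,P_t)$ almost everywhere. We may also assume that
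$$\big(B_k,\,L(\cdot,x_k,u_k,v_k)\big)\to(B,\lambda)\qquad\text{weakly-$*$ in }L^\infty .$$

For fixed $t$, the convex sets in the statement are closed and depend upper semicontinuously on $(p,q)$, because $M$ and $V$ are compact. We use the usual closure argument, based on Mazur's lemma and Filippov's selection lemma \cite[Ch.~8]{Ce}. It provides measurable $x$ and $v$ such that
$$\pi(x)=\Gamma_u\zeta,\qquad B=\beta_\zeta\,b,\qquad \lambda\ge L(\cdot,x,u,v),$$
where $b$ is the drift term of $(u,v,x)$.

Weak-$*$ convergence of $B_k$ is enough to give $S_k\to S$ uniformly. So \eqref{lsc} holds, and \eqref{formula} yields $\overline E(u,x)\le\ell$. The relaxed cost of $(u,v,x)$ is therefore at most $\ell+\int_0^1\lambda\,dt=\mu$. \qed

\section{Possible developments}\label{sec:dev}

\subsection{Systems without the rank condition}

For driftless systems (RC) is only a normalization. The distribution spanned by $\cK$ is invariant under $\cH$. It is therefore invariant under the flow of each $K\in\cK$, which is a limit of powers of $\Lambda_K$. By the Stefan--Sussmann theorem \cite{Su} it is integrable. In the coordinates of Section \ref{sec:discs}, the computation \eqref{var}, made on $M$ for the map $(t,\rho)\mapsto\rho(p+te)$, gives
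$$g(p)e=\int_0^1\Omega_{\rho p}(p,\rho e)\,d\rho .$$
So trajectories remain on the leaf through $\bar x$. Our theorems apply to this leaf, with its own topology.

We have not treated a drift that is transverse to the leaves. The factor $Q$ may then change from one leaf to the next, and we do not know what replaces \eqref{formula}.

\subsection{Weaker assumptions on the fields}

The compact support of $f$ was used only to ensure that classical solutions are global and that $\|D_x\Pi\,f\|$ is bounded. The second condition is empty when $Q$ is a point. The smoothness of the $g_\alpha$, on the other hand, is used throughout the construction of $Q$. The nonsmooth and the $v$-dependent fields considered in \cite[\S\S 6.3--6.4]{AR} are not covered.

\subsection{Other energies}

The seminorms of $W^{1/p,p}$, $1<p<2$, are also invariant under dilations of time. They lie between the variation and the energy. It would be interesting to compute their relaxations, and so to connect Theorem \ref{thm:main} with the theory of graph completions. Necessary conditions for the minimizers of Corollary \ref{cor:exist} also remain to be found.

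\end{document}
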